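\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\U}{\mathcal U}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\rk}{\mathrm k}
\newcommand{\wL}{\widetilde L}
\newcommand{\ot}{\otimes}
\newcommand{\cat}{\vartheta_{\mathrm{fin}}^\times}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
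\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Integrable representations of EALAs]{Classification of integrable representations for arbitrary extended affine Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the irreducible integrable modules with finite dimensional weight spaces and non-trivial action of the core for every complex extended affine Lie algebra. No restriction is placed on the nullity, the type, the coordinate algebra, the derivations, the affine cocycle or the central charge.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the integrable representation theory of extended affine Lie algebras (EALAs). The structure of these algebras is well understood \cite{AABGP,ABFP,N}; we use Neher's definition \cite{N}, which includes tameness. The roots of an EALA $E$ are either isotropic or real. The isotropic roots generate a lattice $\Lambda$, whose rank is the nullity of $E$, and the real root vectors generate an ideal $E_c$, the core. A weight module is integrable if the real root vectors act locally nilpotently on it. This condition is empty when $E_c$ acts trivially, and we do not consider such modules.

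In nullity $0$ the irreducible integrable modules are the finite dimensional ones. In nullity $1$ those with finite dimensional weight spaces were found by Chari and Pressley \cite{C,CP1}. Chen, Li and Tan \cite{CLT} single out the corresponding question in higher nullity as a fundamental problem of the theory, and they solve it for the toroidal EALAs of nullity $2$.

By Neher's theorem, every EALA has the form $E(L,D,\tau)$. Here $L$ is a centreless Lie torus, $D$ is a graded Lie algebra of divergence zero derivations and $\tau$ is a $2$-cocycle. The algebra $L$ is either a twisted multiloop algebra or $\fsl_n$ over an irrational quantum torus. The classifications known to us concern multiloop algebras and particular choices of $D$ and $\tau$. Algebras with degree derivations only are treated in \cite{R1,RZ,P1,RB}, toroidal EALAs in \cite{CLT,RSB,TB}, and Hamiltonian EALAs in \cite{R4,TCB}. The EALAs attached to a skew symmetric form are studied in \cite{RC}, where the level zero problem for degenerate forms is left open. Pal \cite{P2} allows any $D$ over an untwisted multiloop algebra and reduces the level zero problem to uniformly bounded modules over the isotropic part of $E$. He names the arbitrariness of $D$ as the main obstacle.

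In this paper we solve the problem for all $L$, $D$ and $\tau$ (Theorem \ref{main}). There are two families of modules. A module of type I is built from finitely many standard modules of one Kac--Moody algebra, of finite type, affine type or type $A_\infty$, placed at points of the torus $\Hom(\Lambda,\C^\times)$. One adds an irreducible module for a product of special linear and symplectic Lie algebras determined by $D$, and a linear functional. Four explicit conditions say which data occur. Modules of type II exist only for irrational quantum tori and zero central charge. They come from column vectors, row vectors and square matrices over the quantum torus.

There are three main new steps. The first is Proposition \ref{linear}: for \emph{any} graded Lie algebra of divergence zero vector fields, every finite dimensional simple quotient of the isotropy algebra of a point factors through the linear parts of the fields. The passage to the isotropy algebra goes back to \cite{R3,B}, and the conclusion was known for particular algebras \cite{BT,T,RC}. Our proof needs no description of $D$. The second is a criterion for finite dimensionality of the weight spaces (Proposition \ref{finite}). It extends the exp-polynomial conditions of \cite{BB,BZ,CLT} and uses no vertex operator realization. The third is a rigidity theorem for irrational quantum tori (Section 5). We also use two known ideas: the nilpotency argument for central operators from \cite{CLT}, and the homomorphism to $\widehat{\mathfrak{gl}}_\infty$ of Kac and Radul \cite{KR}.

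The paper is organized as follows. Section 2 recalls the structure of EALAs. In Section 3 we construct the modules and deduce the main result from Theorems \ref{thmI} and \ref{thmII}. These two theorems are proved in Sections 4 and 5.

All vector spaces are complex, $\N=\{0,1,\dots\}$, and $\U$ denotes the enveloping algebra.

\section{Extended affine Lie algebras}

This section fixes the notation and records the structure theory that we need.

\subsection{The EALA $E(L,D,\tau)$}
The following facts can be found in \cite{N,ABFP,CNP}. Let $L=\bigoplus_{\alpha\in\Delta,\lambda\in\Lambda}L_{\alpha,\lambda}$ be a centreless Lie torus. Here $\Delta\ni0$ is a finite irreducible root system, possibly non-reduced, and $\lambda$ is called the degree. The spaces $L_{\alpha,\lambda}$ with $\alpha\ne0$ generate $L$. Each non-zero one is a line and generates a copy of $\fsl_2$ together with $L_{-\alpha,-\lambda}$. The subalgebra $\dot\fg=\bigoplus_\alpha L_{\alpha,0}$ is finite dimensional and simple, with Cartan subalgebra $\fh=L_{0,0}$. Its root system $\dot\Delta$ consists of the indivisible non-zero roots of $\Delta$. There is a non-degenerate graded invariant form $(\cdot|\cdot)$ on $L$, which we scale so that $(\alpha|\alpha)$ is positive and rational for $\alpha\neq0$. The centroid of $L$ is the group algebra $\C[\Gamma]=\bigoplus_{\gamma\in\Gamma}\C t^\gamma$ of a subgroup $\Gamma\subset\Lambda$. Exactly one of two cases occurs.
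\begin{enumerate}
\item[(F)] $\Lambda/\Gamma$ is finite, and $L=\bigoplus_\lambda\fg_{\lambda+\Gamma}\ot t^\lambda$ for a $\Lambda/\Gamma$-graded finite dimensional simple Lie algebra $\fg$. In this case put $\Lambda'=\Gamma$ and $q\equiv1$.
\item[(Q)] $L=\fsl_n(Q)=\{x\in M_n(Q)\mid\tr x\in[Q,Q]\}$ with $n\ge2$. Here $Q=\bigoplus_\lambda\C t^\lambda$ is a quantum torus, $t^\lambda t^\nu=q(\lambda,\nu)t^\nu t^\lambda$, and some value of $q$ is not a root of unity. The centre of $Q$ is $\C[\Gamma]$, the other monomials span $[Q,Q]$, and $(x|y)$ is the constant term of $\tr xy$. In this case put $\Lambda'=\Lambda$.
\end{enumerate}
For $\alpha\in\dot\Delta$ fix an $\fsl_2$-triple $e_\alpha,\alpha^\vee,f_\alpha$ in $\dot\fg$. In both cases $t^\lambda e_\alpha$ spans $L_{\alpha,\lambda}$ for $\lambda\in\Lambda'$. The torus $\T=\Hom(\Lambda,\C^\times)$ acts on elements of degree $\lambda$ by $a\cdot x=a^\lambda x$.

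For $\theta\in\Hom(\Lambda,\C)$ let $\partial_\theta$ be multiplication by $\theta(\lambda)$ in degree $\lambda$. The derivations $t^\gamma\partial_\theta$ with $\gamma\in\Gamma$ and $\theta(\gamma)=0$ span a Lie algebra. \emph{We always write its homogeneous elements as $d=t^\gamma\partial_\theta$, $d'=t^{\gamma'}\partial_{\theta'}$, and so on.} Then
\[[d,d']_D=t^{\gamma+\gamma'}\big(\theta(\gamma')\partial_{\theta'}-\theta'(\gamma)\partial_\theta\big).\]
Let $D=\bigoplus D_\gamma$ be a graded subalgebra such that $D_0$ separates the points of $\Lambda$. Its graded dual $C$ is spanned by the elements $K(\lambda,\nu)\in C_\nu=(D_{-\nu})^*$ given by $t^{-\nu}\partial_\theta\mapsto\theta(\lambda)$. Let $\tau:D\times D\to C$ be a graded $2$-cocycle such that $\tau(D_0,D)=0$ and $\tau(d,d')(d'')$ is alternating. Then
\[E=E(L,D,\tau)=L\oplus C\oplus D\]
is a Lie algebra in which $D$ acts on $L$ by derivations, $[C,L\oplus C]=0$, and
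\begin{align}
[x,y]&=[x,y]_L+(t^{-\nu}x|y)K(\lambda,\nu),\qquad [d,d']=[d,d']_D+\tau(d,d'),\notag\\
[d,K(\lambda,\nu)]&=\theta(\nu)K(\lambda,\gamma+\nu)+\theta(\lambda)K(\gamma,\gamma+\nu).\label{dK}
\end{align}
Here $x,y\in L$ have degrees $\lambda,\nu-\lambda$, and the central term is absent if $\nu\notin\Gamma$. This is an EALA with core $E_c=L\oplus C$ and Cartan subalgebra $H=\fh\oplus C_0\oplus D_0$. Its roots have the form $\alpha+\lambda$, and the real ones are those with $\alpha\ne0$. Neher's theorem \cite{N} says that every EALA arises in this way.

\subsection{Integrable representations of $E$}
As in \cite{CLT}, we write $\cat$ for the category of integrable $E$-modules with finite dimensional weight spaces and non-trivial $E_c$-action.

\emph{We assume from now on that $D_0$ contains every $\partial_\theta$.} This loses nothing. Indeed, let $\bar D$ be obtained by adding all $\partial_\theta$ to $D$. Since $\bar D/\bar D_0=D/D_0$, the form $\tau(d,d')(d'')$ defines a cocycle $\bar\tau$ on $\bar D$. The algebra $E$ is the quotient of $L\oplus\bar C\oplus D\subset\bar E=E(L,\bar D,\bar\tau)$ by $D_0^\perp\subset\bar C_0$. As $D_0$ separates $\Lambda$, the irreducible weight $E$-modules are the restrictions of the irreducible weight $\bar E$-modules killed by $D_0^\perp$, and the weight spaces are the same.

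Let $V\in\cat$ be irreducible. Each $K(\lambda,0)$ acts by a scalar $c(\lambda)$, and $c$ is the \emph{central charge}. After choosing an origin for the degrees, we write weights as pairs $(\eta,\lambda)\in\fh^*\times\Lambda$. The coroot of $\alpha+\gamma$ takes the integer value $2((\eta|\alpha)+c(\gamma))/(\alpha|\alpha)$ on such a weight. Hence $c$ is rational, and $c=\ell\kappa$ with $\ell>0$ and $\kappa:\Lambda\to\Z$ zero or surjective. We call $\kappa$ the \emph{direction} of $V$ and put
\[\Lambda_0=\ker\kappa,\qquad\Lambda_0'=\Lambda'\cap\Lambda_0,\qquad\Gamma_0=\Gamma\cap\Lambda_0.\]
The representation theory of $\fsl_2$ gives two properties of the weights.
\begin{enumerate}
\item[(W1)] If $(\eta,\lambda)$ is a weight, $\alpha\in\dot\Delta$ and $(\eta|\alpha)>0$, then $(\eta-\alpha,\lambda-\gamma)$ is a weight for all $\gamma\in\Lambda_0'$.
\item[(W2)] The Weyl group preserves the set of weights and the \emph{norm} $(\eta|\eta)+2c(\lambda)$. If $\kappa\ne0$, the elements $s_\alpha s_{\alpha+\gamma}$ translate $\eta$ by vectors that generate a lattice of full rank.
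\end{enumerate}

\subsection{Highest weight modules}
Fix a direction $\kappa$ and a base of $\Delta$. Define the height of $\alpha+\lambda$ as $\mathrm{ht}(\alpha)+N\kappa(\lambda)$, where $N$ is a large integer. The sign of the height gives a decomposition $E=E^-\oplus E^0\oplus E^+$. We have
\[E^0=\fm\oplus D^0,\qquad\text{where }\fm=E_c\cap E^0\text{ and } D^j=\textstyle\bigoplus_{\kappa(\gamma)=j}D_\gamma .\]
A \emph{highest weight module with top $T$} is a module graded by non-positive heights and generated by its component $T$ of height $0$. For an irreducible weight $E^0$-module $T$, let $V_\kappa(T)$ be the irreducible highest weight $E$-module with top $T$.

We also need a variant $\wL$ of the core. If $\kappa=0$, put $\wL=L$. Otherwise put $\wL=L\oplus\bigoplus_{\nu\in\Gamma_0}\C\rk_\nu$. Its bracket is that of $E_c$, with $K(\lambda,\nu)$ replaced by $\kappa(\lambda)\rk_\nu$ for $\nu\in\Gamma_0$ and by $0$ for $\nu\notin\Gamma_0$. It is a Lie algebra over $A=\C[\Gamma_0]$, with $t^\gamma\rk_\nu=\rk_{\gamma+\nu}$. Let $C'$ be the span of the $K(\lambda,\nu)$ with $\lambda\in\Lambda_0$ or $\nu\notin\Gamma_0$. For $\nu\in\Gamma_0$ the annihilator of $C'_\nu$ in $D_{-\nu}$ is $D\cap\C t^{-\nu}\partial_\kappa$. Hence
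\begin{equation}\label{corequot}
E_c/C'=\wL\big/\mathrm{span}\{\rk_\nu\mid t^{-\nu}\partial_\kappa\notin D\}.
\end{equation}
By \eqref{dK}, $C'\cap E^0$ is an ideal of $E^0$, and modulo this ideal
\begin{equation}\label{dx}
[d,x]=\theta(\nu)\,t^\gamma x\qquad(d\in D^0,\ x\in\wL^0\text{ of degree }\nu).
\end{equation}
Here $\wL^0$ is the part of height $0$. For highest weight modules over $E_c$ and $\wL$, weights are taken modulo $\Lambda_0$.

\section{Classification of irreducible integrable $E$-modules}

We now construct the two families of modules and state the results.

Fix a direction $\kappa$. Let $\Gamma_D$ be the group generated by the $\gamma\in\Gamma_0$ with $D_\gamma\not\subset\C t^\gamma\partial_\kappa$. For homogeneous $d\in D^0$, let $\lin d$ be the operator $v\mapsto\theta(v)\gamma$ on $\Lambda_\C=\Lambda\ot\C$, and extend $\lin$ linearly. One checks that
\begin{equation}\label{linrel}
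\lin[d,d']_D=[\lin d,\lin d']+\theta(\gamma')\lin d'-\theta'(\gamma)\lin d .
\end{equation}
So $\lin D^0$ is a finite dimensional Lie algebra. Let $\fs$ be its quotient by its radical. An irreducible semisimple linear Lie algebra containing an operator of rank one is special linear or symplectic \cite{GQS}. Applied to the composition factors of $\Lambda_\C$, this shows that $\fs$ is a product, possibly empty, of such algebras.

Put $\Omega=\{\nu\in\Lambda_0'\mid q(\nu,\Lambda_0)=1\}$. We call $\kappa$ \emph{regular} if $\Omega$ has finite index in $\Lambda_0$. In case (F) every direction is regular and $\Omega=\Gamma_0$. In case (Q) the direction $0$ is not regular.

\subsection{Integrable highest weight modules of type I}
Let $\kappa$ be regular. We first define a Lie algebra $\fk$ and a homomorphism $\ev:\wL\to\fk$.

In case (F) with $\kappa=0$, let $\fk=\fg$ and $\ev(x\ot t^\lambda)=x$.

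In case (F) with $\kappa\ne0$, let $\fk=\big(\sum_\lambda\fg_{\lambda+\Gamma}\ot z^{\kappa(\lambda)}\big)\oplus\C\rk$, with the usual affine bracket. Put $\ev(x\ot t^\lambda)=x\ot z^{\kappa(\lambda)}$ and $\ev(\rk_\nu)=\rk$. By \cite[Chapter 8]{K}, $\fk$ is the derived algebra of an affine Kac--Moody algebra.

In case (Q), $q$ is not trivial on any subgroup of finite index. Hence $\kappa\ne0$ and $\Gamma\subset\Omega$. Choose $w=t^{\lambda_1}$ with $\kappa(\lambda_1)=1$. For the same reason, the character $p(\nu)=q(\nu,\lambda_1)$ of $\Omega$ has infinite order. Its kernel is $\Gamma$. The algebra $Q_0=\bigoplus_{\lambda\in\Lambda_0}\C t^\lambda$ is Azumaya, and we normalize the monomials so that its centre is the group algebra $\C[\Omega]$. Let $S$ be the simple $Q_0$-module on which $t^\nu=1$ for $\nu\in\Omega$. Then $L$ acts on
\[\C^n\ot(Q\ot_{Q_0}S)=\bigoplus_{1\le i\le n,\ j\in\Z}S_{ij},\qquad S_{ij}=e_i\ot w^jS.\]
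If the blocks are ordered by height, $L$ acts by matrices with finitely many non-zero diagonals. Let $\fk=\widehat{\mathfrak{gl}}_\infty$ be the usual extension of the algebra of all such matrices by a centre $\C\rk$ \cite{K,KR}. If $x$ raises the second index by $j\ge0$ and $y$ lowers it by $j$, the cocycle is the trace of $xy$ on the blocks with second index $1,\dots,j$. Summing a geometric series shows that
\[\ev(x)=x+g(\tr x)\rk,\qquad\ev(\rk_\nu)=(\dim S)\rk\]
is a homomorphism. Here $g(t^\nu)=(\dim S)\,p(\nu)/(1-p(\nu))$ for $\nu\in\Omega\setminus\Gamma$, and $g$ vanishes on the other monomials.

In all cases $\ev(t^\gamma x)=\ev(x)$ for $\gamma\in\Gamma_0$, and $\fk$ is graded by height. Choose a Borel subalgebra of $\fk$ inside the part of non-negative height. A \emph{standard module} is a non-trivial irreducible integrable highest weight $\fk$-module. For $\widehat{\mathfrak{gl}}_\infty$ we mean the module generated by the product of the vacuum vectors in a finite tensor product of fermionic Fock spaces of arbitrary charges. These correspond to the non-zero finitely supported labellings of the diagram $A_\infty$ by $\N$. A standard module is graded by height, with finite dimensional components.

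For $a\in\T$ put $\ev_a(x)=\ev(a\cdot x)$. Call $a$ and $b$ \emph{equivalent} if $a/b$ agrees on $\Omega$ with $q(\lambda,\cdot)$ for some $\lambda\in\Lambda$. Let $k\geq1$, let $\bm a=(a_1,\dots,a_k)$ consist of pairwise inequivalent points of $\T$, and let $\bm V=(V_1,\dots,V_k)$ consist of standard modules. Let $W_i$ be the top of $V_i$, and let $\ell_i$ be the scalar by which $\ev(\rk_0)$ acts on $V_i$ (put $\ell_i=0$ if $\kappa=0$). Through the maps $\ev_{a_i}$ we get a representation $\rho$ of $\wL^0$ on
\[W=W(\bm a,\bm V)=W_1\ot\cdots\ot W_k .\]
It is irreducible by the Chinese remainder theorem. Finally let $U$ be a finite dimensional irreducible $\fs$-module and let $\xi\in(D^0)^*$. The first two conditions on these data are:
\begin{enumerate}
\item[(c1)] every $a_i$ is trivial on $\Gamma_D$;
\item[(c2)] $\sum_i\ell_ia_i^\nu=0$ for every $\nu\in\Gamma_0$ such that $t^{-\nu}\partial_\kappa\notin D$.
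\end{enumerate}
By \eqref{corequot}, condition (c2) says that $\rho$ is a representation of $\fm$. For $d\in D^j$ and $d'\in D^{-j}$ we can then form the scalar
\[B(d,d')=\xi([d,d']_D)+\rho(\tau(d,d')).\]
The other two conditions are:
\begin{enumerate}
\item[(c3)] $B(d,d')=\theta(\gamma')\xi(d')-\theta'(\gamma)\xi(d)$ for all homogeneous $d,d'\in D^0$;
\item[(c4)] for every $j>0$, the bilinear form $B$ on $D^j\times D^{-j}$ has finite rank.
\end{enumerate}
Under (c1)--(c3), it follows from \eqref{dx} and \eqref{linrel} that
\[F=F(\bm a,\bm V,U,\xi)=W\ot U\ot\C[\Lambda_0]\]
is an $E^0$-module, where $x\in\fm$ of degree $\nu$ and $d\in D^0$ act by
\begin{equation}\label{action}
\begin{split}
x.(w\ot u\ot t^\lambda)&=\rho(x)w\ot u\ot t^{\lambda+\nu},\\
d.(w\ot u\ot t^\lambda)&=w\ot\big(\theta(\lambda)+\xi(d)+\lin d\big)u\ot t^{\lambda+\gamma}.
\end{split}
\end{equation}

\begin{thm}\label{thmI}
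Let $\kappa$ be regular.

(i) Assume (c1)--(c3). Then $F$ is a finite direct sum of irreducible submodules, which are translates $t^\lambda T$ of any given irreducible submodule $T$. The module $V_\kappa(T)$ is integrable, and it lies in $\cat$ if and only if (c4) holds.

(ii) Every irreducible highest weight module $V_\kappa(T)\in\cat$ of direction $\kappa$ arises in this way.
\end{thm}

\subsection{Integrable highest weight modules of type II}
Consider case (Q) with $\kappa=0$. Let $\mathcal M$ be one of the following $L$-modules:
\begin{enumerate}
\item the columns $Q^n$, with $x.v=xv$;
\item the rows $Q^n$, with $x.v=-vx$;
\item the matrices $M_n(Q)$, with $x.v=xv-v(a\cdot x)$, where $a\in\T$ is trivial on $\Gamma_D$.
\end{enumerate}
Its component $M\cong Q$ of greatest height is the entry in position $1$, $n$ or $(1,n)$ respectively. Let $U$ be a finite dimensional irreducible $\fs$-module, and let $\xi\in D^*$ satisfy (c3) with $\rho=0$. Then $\mathcal M\ot U$ is an $E$-module on which $C$ acts by zero and
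\begin{equation}\label{actionII}
d.(v\ot u)=t^\gamma\partial_\theta v\ot u+t^\gamma v\ot(\xi(d)+\lin d)u .
\end{equation}

\begin{thm}\label{thmII}
In case (Q), each $M\ot U$ is an irreducible $E^0$-module and $V_0(M\ot U)\in\cat$. Conversely, let $V_\kappa(T)\in\cat$ have direction $\kappa$, and suppose that $\kappa$ is not regular. Then $\kappa=0$ and $T$ is one of the modules $M\ot U$.
\end{thm}

\subsection{The main result}
We first reduce to highest weight modules, as is done in \cite{C,R1} for affine and toroidal algebras.

\begin{prop}\label{hw}
An irreducible $V\in\cat$ of direction $\kappa$ is isomorphic to $V_\kappa(T)$ for some $T$.
\end{prop}
\begin{proof}
For fixed $\lambda$, the space $\bigoplus_\eta V_{(\eta,\lambda)}$ is a direct sum of finite dimensional simple $\dot\fg$-modules whose weights lie in one coset of the root lattice. They all contain the minimal dominant weight of that coset, so there are finitely many of them. Since $\Lambda_0'$ has finite index in $\Lambda_0$, (W1) now shows that only finitely many $\eta$ occur for each value of $\kappa(\lambda)$.

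Suppose that $\kappa(\lambda)$ is not bounded above on the weights. Then neither is the norm. By (W2), $\kappa(\lambda)$ is still unbounded on the weights whose $\eta$ lies in a suitable finite set not containing $0$. Choose $\gamma_0\in\Lambda'$ with $\kappa(\gamma_0)>0$. The group $\Lambda_0'+\Z\gamma_0$ has finite index. So by (W1) there are $\eta,\lambda$ such that $(\eta,\lambda+r\gamma_0)$ is a weight for infinitely many $r>0$.

Take $\alpha\in\dot\Delta$. The sum of the spaces $V_{(\eta+i\alpha,\lambda+r\gamma_0)}$, $i,r\in\Z$, is an integrable $A_1^{(1)}$-module of positive level with finite dimensional weight spaces. Such a module is a direct sum of irreducible highest weight modules \cite{CP2,R2}. A summand with a weight $(\eta,\lambda+r\gamma_0)$, $r>0$, also has the weight $(\eta,\lambda)$ \cite[Chapter 12]{K}. So there are finitely many such summands and $r$ is bounded, a contradiction.

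Choose a weight $\mu=(\eta,\lambda)$ with $\kappa(\lambda)$ maximal, and then with $\eta$ maximal. The space $T=\bigoplus_{\nu\in\Lambda_0}V_{\mu+\nu}$ is killed by $E^+$. By the PBW theorem it is irreducible over $E^0$, and $V\cong V_\kappa(T)$.
\end{proof}

\begin{thm}\label{main}
Let $E$ be an extended affine Lie algebra. The irreducible integrable $E$-modules with finite dimensional weight spaces and non-trivial action of the core are exactly the following.

(I) The modules $V_\kappa(T)$, where $\kappa$ is regular, $(\bm a,\bm V,U,\xi)$ satisfies (c1)--(c4), and $T$ is an irreducible summand of $F(\bm a,\bm V,U,\xi)$.

(II) In case (Q), the modules $V_0(M\ot U)$ of Subsection 3.2.

If $D_0$ does not contain all $\partial_\theta$, one forms this list for $\bar E$ and keeps the modules with $\partial_\kappa\in D_0$.
\end{thm}
\begin{proof}
Apply Proposition \ref{hw}. Then use Theorem \ref{thmI} if the direction is regular, and Theorem \ref{thmII} if it is not. The last assertion follows from Subsection 2.2.
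\end{proof}

\begin{rem}
(a) For the toroidal EALAs of nullity $2$ and $\kappa=0$, we get $k=1$ and $\fs=\fsl_2$. If $\kappa$ is the degree in $t_0$, then $\fs=0$ and (c1)--(c3) always hold. Condition (c4) says that a Hankel matrix has finite rank, which means that $m^2\xi(t_1^m\partial_\kappa)$ is exp-polynomial in $m$. These are the two families of \cite{CLT}.

(b) Let $L=\fg\ot\C[\Lambda]$, and let $D$ be spanned by $D_0$ and the $t^\gamma\partial_{\omega(\gamma,\cdot)}$, where $\omega\neq0$ is a skew symmetric form on $\Lambda_\C$. For $\kappa=0$ we have $\Gamma_D=\Lambda$ and $\fs=\mathfrak{sp}(\Lambda_\C/\operatorname{rad}\omega)$. The level zero modules are therefore $V_1\ot U\ot\C[\Lambda]$, with the action \eqref{action}. This includes the degenerate forms left open in \cite{RC}.

(c) In case (Q), a non-zero central charge requires $q$ to be trivial on a subgroup of corank one. At central charge zero the only highest $\fh$-weights are those of the natural, dual and adjoint $\fsl_n$-modules.
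\end{rem}

\section{Proof of Theorem \ref{thmI}}

Subsections 4.1 and 4.2 do not assume that $\kappa$ is regular, and they are used again in Section 5.

\subsection{Vanishing of central operators}
Let $V=V_\kappa(T)\in\cat$ have direction $\kappa$, and let $\mu$ be a weight of $T$. The space $T$ is graded by $\Lambda_0$.

\begin{lem}\label{garland}
Let $\beta$ be a positive real root and $m=\mu(\beta^\vee)$. Let $e$ and $f$ be sums of root vectors with roots in $\beta+\Lambda_0$ and $-\beta+\Lambda_0$ respectively, such that $(\ad e)^3f=(\ad f)^3e=0$. Put $e_r=(\frac12\ad[e,f])^re$ and $H_r=[e_{r-1},f]$. Then
\begin{equation}\label{G}
\exp\Big(\sum_{r\ge1}(-1)^{r-1}H_rs^r/r\Big)
\end{equation}
acts on $T$ as a polynomial in $s$ of degree at most $m$. If $e$ and $f$ are non-zero root vectors, the coefficient of $s^m$ is invertible.
\end{lem}
\begin{proof}
By the Serre relations, $e$ and $f$ generate a quotient of the positive nilpotent subalgebra of $A_1^{(1)}$. All $e_r$ kill $T$. Garland's identity (\cite{G}, see also \cite{CP3}) says that the coefficient of $s^r$ in \eqref{G} then acts on $T$ as $e^rf^r/(r!)^2$. Since $c(\Lambda_0)=0$, the coroot of every root in $\beta+\Lambda_0$ acts on $T$ by $m$. Hence $\mu-r\beta+\Lambda_0$ contains no weight for $r>m$. For root vectors $e$ and $f$, the maps $f^m$ and $e^m$ are bijections between $T$ and $\bigoplus_{\nu\in\Lambda_0}V_{\mu-m\beta+\nu}$.
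\end{proof}

Let $\alpha$ be the highest root of $\dot\fg$. Choose $\gamma_0\in\Lambda'$ with $\kappa(\gamma_0)>0$, or $\gamma_0=0$ if $\kappa=0$, and put $\beta_0=\alpha+\gamma_0$. Then $m_0=\mu(\beta_0^\vee)$ is positive. Indeed $\mu|_\fh$ is dominant. If $\kappa=0$ and $\mu|_\fh=0$, all $\fh$-weights of $V$ vanish by Weyl invariance, so that $E_c$ acts trivially.

\begin{lem}\label{length}
(i) $T$ has finite length as a graded $\fm$-module. If $M$ is a graded-simple submodule, all composition factors of $T$ are shifts of $M$ by elements of $\Gamma_0$.

(ii) $C'\cap E^0$ kills $T$. In particular, $T$ is an $\wL^0$-module.
\end{lem}
\begin{proof}
(i) By Lemma \ref{garland}, for each $\nu\in\Lambda_0'$ some element of $\U(\fm)$ of degree $m_0\nu$ acts invertibly on $T$. So the dimensions of the components of any graded submodule are periodic under the finite index subgroup $m_0\Lambda_0'$. This bounds the length. If $T'$ is an $\fm$-submodule and $d\in D^0$, then $v\mapsto dv+T'$ is an $\fm$-homomorphism $T'\to T/T'$. Therefore the largest graded submodule whose factors are all $\Gamma_0$-shifts of $M$ is stable under $D^0$, and it equals $T$.

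(ii) We adapt the argument of \cite[Subsection 4.2]{CLT}. Let $\lambda\in\Lambda_0'$, $0\ne\nu\in\Gamma_0$ and $j\in\Z$. Apply Lemma \ref{garland} to $e=(t^\lambda)^je_\alpha$ and $f=t^\nu(t^\lambda)^{-j}f_\alpha$. Since $K(\nu,r\nu)=0$,
\[H_r=t^{r\nu}\alpha^\vee+j(e_\alpha|f_\alpha)K(\lambda,r\nu).\]
With $m=\mu(\alpha^\vee)$, the coefficient of $s^{m+1}$ in \eqref{G} kills $T$ for all $j$. It is a polynomial in $j$, whose coefficient of $j^{m+1}$ is a non-zero multiple of $K(\lambda,\nu)^{m+1}$. So $K(\lambda,\nu)$ is nilpotent on $T$. Being central in $\fm$, it kills $M$. Also $K(\lambda,0)$ acts by $c(\lambda)=0$. Thus the vectors killed by the ideal $C'\cap E^0$ form a non-zero $E^0$-submodule of $T$.
\end{proof}

\subsection{Representations of the isotropy algebra}
In this subsection we prove the result that handles an arbitrary $D$.

\begin{prop}\label{linear}
Let $\fd$ be a Lie algebra spanned by elements $t^\gamma\partial_\theta$ with $\gamma\ne0$ and $\theta(\gamma)=0$. Let $\fa$ be a finite dimensional simple Lie algebra. Let $d\mapsto x_d$ be a linear map of $\fd$ onto $\fa$ such that
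\begin{equation}\label{rel}
x_{[d,d']}=[x_d,x_{d'}]+\theta(\gamma')x_{d'}-\theta'(\gamma)x_d .
\end{equation}
Then $x$ vanishes on the kernel of $\lin$.
\end{prop}
\begin{proof}
The map $d\mapsto d-\partial_\theta$ identifies $\fd$ with a Lie algebra of vector fields vanishing at $1\in\T$. The resulting bracket on $\fd$ is
\[\{d,d'\}=[d,d']-\theta(\gamma')d'+\theta'(\gamma)d,\]
and both $x$ and $\lin$ are homomorphisms for it. To homogeneous $d,d',d''$ we attach the triples $(\gamma,\theta,x)$, $(\gamma',\theta',x')$, $(\gamma'',\theta'',x'')$, where $x=x_d$, and so on.

\emph{Step 1: $x_d$ is nilpotent for homogeneous $d$.}
Put $X=\ad x$, $a'=\theta(\gamma')$ and $b'=\theta'(\gamma)$. If $a'=0$, then $d$ commutes with $[d,d']=-b't^{\gamma+\gamma'}\partial_\theta$, and two applications of \eqref{rel} give $X^2x'=0$. If $a'\ne0$, then by induction on $k\in\N$ the element $d_k'=(a')^{-k}(\ad d)^kd'$ has the triple
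\begin{equation}\label{iterate}
(\gamma'_k,\theta'_k,x'_k)=\Big(\gamma'+k\gamma,\ \ \theta'-\frac{kb'}{a'}\theta,\ \ \Big(1+\frac X{a'}\Big)^kx'-\frac{kb'}{a'}x\Big).
\end{equation}
Write $x'(\zeta)$ for the component of $x'$ in the generalized $\zeta$-eigenspace of $X$.

Suppose that $a'$ and $a''=\theta(\gamma'')$ are non-zero. Consider
\[\Phi(k,l)=x_{[d'_k,d''_l]}=[x'_k,x''_l]+\theta'_k(\gamma''_l)x''_l-\theta''_l(\gamma'_k)x'_k ,\]
and let $S_1,S_2$ be the shift operators in $k$ and $l$. We have $[d'_k,d''_l]=t^{\gamma'+\gamma''+(k+l)\gamma}\partial_{\psi(k,l)}$, with $\psi$ polynomial of degree at most $2$. Hence $(S_1-S_2)^3\Phi=0$. On the other hand, by \eqref{iterate}, $\Phi$ is a finite sum of joint generalized eigenvectors of $S_1$ and $S_2$. A component with two different eigenvalues must vanish, because $S_1-S_2$ is invertible on its generalized eigenspace. Take the eigenvalues $(1+\zeta/a',1)$ with $\zeta\ne0$ and evaluate at $k=l=0$. This gives
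\begin{equation}\label{eigen}
[x'(\zeta),x''(0)]=\theta''(\gamma')\,x'(\zeta)\qquad(\zeta\ne0).
\end{equation}
In particular $[x''(\zeta),x''(0)]=0$ for $\zeta\ne0$, since $\theta''(\gamma'')=0$.

Now let $d',d''$ be any homogeneous elements. Let $\langle\cdot,\cdot\rangle$ be the Killing form and $x_s$ the semisimple part of $x$. Then
\[\langle x_s,[x',x'']\rangle=\sum_\zeta\zeta\,\langle x'(\zeta),x''(-\zeta)\rangle .\]
Suppose that a term on the right is non-zero. Then $a'a''\ne0$. Invariance of the form under $x''(0)$, together with \eqref{eigen}, gives $\theta''(\gamma')=0$. By symmetry $\theta'(\gamma'')=0$, so $[d',d'']=0$ and $[x',x'']=0$. Thus the left side vanishes in every case. Since $[\fa,\fa]=\fa$, we get $x_s=0$.

\emph{Step 2: a variety with finite fibres.}
Let $Z\subset\Lambda_\C\times\Lambda_\C^*\times\fa$ be the Zariski closure of the set of triples. It is stable under scaling of the pair $(\theta,x)$. It is also stable under the polynomial operation that sends two triples to
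\[\big(\gamma+\gamma',\ \theta(\gamma')\theta'-\theta'(\gamma)\theta,\ [x,x']+\theta(\gamma')x'-\theta'(\gamma)x\big).\]
Let $\mathcal N$ be the set of $x'$ such that $(\gamma',0,x')\in Z$ for some $\gamma'$. The operation shows that $\mathcal N$ is closed under brackets and spans an ideal of $\fa$. By Step 1 it consists of nilpotent elements. By Jacobson's theorem on weakly closed sets of nilpotent operators \cite[Chapter II]{J}, this ideal is nilpotent, and so it is zero.

It follows that the fibres of $Z\to\Lambda_\C\times\Lambda_\C^*$ are bounded. Otherwise, scaling by $1/\|x\|$ and passing to a limit would give a non-zero element of $\mathcal N$. Bounded affine varieties are finite. As for any morphism of varieties with finite fibres, their cardinalities have a common bound $n_0$.

Let $d$ be homogeneous and let $(\gamma',\theta',x')\in Z$ have $a'=\theta(\gamma')\ne0$. The points \eqref{iterate} lie in $Z$ for $k\in\N$. They are polynomial in $k$ by Step 1, so they lie in $Z$ for $k\in\C$. Taking $k=sa'$, we get a map
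\[\phi_{d,s}(\gamma',\theta',x')=\big(g\gamma',\ \theta'\circ g^{-1},\ (1+X/a')^{sa'}x'-s\theta'(\gamma)x\big),\qquad g=1+s\lin d,\]
from $\{a'\ne0\}\subset Z$ to $Z$. It is injective. Note that $(1+X/a')^{sa'}\to\exp sX$ as $a'\to\infty$.

\emph{Step 3: conclusion.}
Suppose that the proposition fails, so that $x(\ker\lin)=\fa$. Take a counterexample in which the span $\Theta$ of all the $\theta$ has minimal dimension. There is a homogeneous $d$ with $x\ne0$ and $\Theta(\gamma)\ne0$, since otherwise $\fa$ would be abelian by \eqref{rel}. Let $Y$ be the $\lin\fd$-submodule of $\Lambda_\C$ generated by $\gamma$. Call a homogeneous $d''$ \emph{active} if $\theta''(Y)\ne0$. In that case $\gamma''\in Y$.

The inactive elements span a subalgebra $\fd_Y$, which is an ideal for $\{\cdot,\cdot\}$ and has a smaller $\Theta$. If $x(\fd_Y)=\fa$, then by minimality $x$ kills $\fd_Y\cap\ker\lin\supset\{\fd_Y,\ker\lin\}$, and $[\fa,\fa]=0$. Hence $x(\fd_Y)=0$.

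Given $y\in\fa$, write $y$ as the image of an element of $\ker\lin$, and drop the inactive homogeneous components of that element. This gives a combination $(n,y)$ of pairs $(\lin d'',x'')$ with $d''$ active, such that $n\Lambda_\C\subset Y$ and $nY=0$. Any two such $n$ commute. So these pairs generate a Lie algebra containing $0\oplus\fa$. Therefore the connected algebraic group $G$ generated by the elements
\[(1+s\lin d'',\ \exp(s\ad x'')),\qquad d''\text{ active},\ s\in\C,\]
contains $1\times\mathrm{Int}(\fa)$. Choose nilpotent elements $y_1,\dots,y_p$ spanning $\fa$, and words $w_i$ in these generators representing $(1,\exp\ad y_i)$.

Say that $v\in Y$ \emph{suits} a word if, as the letters $(d'',s)$ are applied in turn, $\theta''$ never vanishes on the current vector. This excludes finitely many hyperplanes of $Y$. The orbit $G\gamma$ is irreducible and spans $Y$, so some $v\in G\gamma$ suits all of $w_1,\dots,w_p$. Choose a word $w_0$ sending $\gamma$ to $v$. After deleting the letters that fix the current vector, $\gamma$ suits $w_0$.

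Since $x\ne0$ is nilpotent, $X^2\ne0$. Choose a homogeneous $d'$ with $X^2x'\ne0$; then $a'\ne0$. As $k\to\infty$, the points \eqref{iterate} have the form
\begin{equation}\label{asym}
\big(ku+O(1),\ O(k),\ k^r(y+o(1))\big),
\end{equation}
with $u=\gamma$, $r\ge2$ and $y\ne0$. If $\theta''(u)\ne0$, the map $\phi_{d'',s}$ is defined on these points for large $k$. It preserves the form \eqref{asym}, and it transforms $(u,y)$ by the corresponding generator of $G$. Applying the maps $\phi$ along $w_0$, we get points of $Z$ of the form \eqref{asym} with $u=v$ and $y\ne0$.

For large $k$, the composite of the maps $\phi$ along $w_i$ sends the fibre through such a point injectively into itself. So its $n_0!$-th power fixes the point. Letting $k\to\infty$ gives $\exp(n_0!\ad y_i)y=y$, that is, $[y_i,y]=0$ for all $i$. This contradicts $y\ne0$.
\end{proof}

\begin{cor}\label{jet}
Let $U$ be finite dimensional, and let $\varpi:D^0\to\End U$ be a linear map whose image acts irreducibly. Suppose that
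\begin{equation}\label{proj}
\varpi([d,d']_D)+\omega(d,d')=[\varpi(d),\varpi(d')]+\theta(\gamma')\varpi(d')-\theta'(\gamma)\varpi(d)
\end{equation}
for some scalars $\omega(d,d')$. Then $U$ is an irreducible $\fs$-module and $\varpi(d)=\xi(d)+\lin d$, where
\[\xi([d,d']_D)+\omega(d,d')=\theta(\gamma')\xi(d')-\theta'(\gamma)\xi(d).\]
\end{cor}
\begin{proof}
Put $\xi=\tr\varpi/\dim U$. Taking traces gives the last identity. So $\varpi-\xi$ satisfies \eqref{rel}. Its values on $D_0$ are traceless and commute with its image, so they vanish. The image is an irreducible subalgebra of $\fsl(U)$ and is therefore semisimple. Apply Proposition \ref{linear} to each simple factor, with $\fd$ the sum of the components of $D^0$ of non-zero degree. This is a subalgebra because $[D_\gamma,D_{-\gamma}]_D=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thmI} (ii)}
Let $\kappa$ be regular. We begin with the action of the core. For a real root $\beta$, let $\wL^\beta$ be the sum of the root spaces with roots in $\beta+\Lambda_0$. The next lemma is in the spirit of \cite{CP1,R1,NSS}.

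\begin{lem}\label{core}
Let $W$ be a non-trivial finite dimensional irreducible $\wL^0$-module. Suppose that $W$ is the top of a highest weight $\wL$-module in which all strings of weights along real roots are finite. Then $W\cong W(\bm a,\bm V)$ for some $\bm a$ and $\bm V$.
\end{lem}
\begin{proof}
We may assume that the highest weight module $\mathcal V$ is irreducible.

\emph{Case (F).} Let $\beta$ be a positive real root, let $f\in\wL^{-\beta}$ be a root vector, and complete it to an $\fsl_2$-triple $e,h,f$. The space $Ah$ is central in $\wL^0$, so it acts on $W$ by scalars. Applying it shows that $\{z\in A\mid(zf)W=0\}$ is an ideal. For $0\neq\gamma\in\Gamma_0$, each vector of $W$ generates a quotient of a local Weyl module for $\fsl_2\ot\C[t^{\pm\gamma}]$, and these are finite dimensional \cite{CP3}. So the ideal has finite codimension.

The $A$-modules $\wL^{-\beta}$ and $\wL^0$ are finitely generated, and $\wL^0=\sum_\beta[\wL^\beta,\wL^{-\beta}]$. Hence $(I\wL^0)W=0$ for some ideal $I$ of finite codimension. As $\mathcal V$ is irreducible, the ideal $I\wL$ kills $\mathcal V$. Let $J=\sqrt I$. The Lie algebra $\bigoplus_{r\in\Z}\wL^{r\beta}/I\wL^{r\beta}$ is finite dimensional and has a finite dimensional irreducible module with top $W$. Its multiples by $J$ form a nilpotent ideal, which acts on that module by scalars. So $[\wL^\beta,J\wL^{-\beta}]W=0$ for all $\beta$, and $J\wL$ kills $\mathcal V$.

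Extend the points of $\operatorname{Spec}A/J$ to elements $a_i\in\T$. The maps $\ev_{a_i}$ identify $\wL/J\wL$ with a direct sum of copies of $\fk$. Thus $\mathcal V=\bigotimes V_i$ with $V_i$ irreducible of highest weight. The root vectors of $\fk$ with non-zero $\fh$-weight act locally nilpotently by hypothesis. Let $\delta$ be a real root of $\fk$ with $\delta|_\fh=0$. In an irreducible finite root system, the roots outside a proper subspace span. So there is a real root $\delta'$ with $\delta'|_\fh\ne0$ and $(\delta|\delta')>0$. Then $\fk_\delta=[\fk_{\delta'},\fk_{\delta-\delta'}]$, and these two root spaces generate a finite dimensional algebra. In such an algebra the elements acting locally finitely form a subalgebra \cite{F}. So $\fk_\delta$ is locally nilpotent too, and each $V_i$ is standard or trivial.

\emph{Case (Q).} Write $e_{ij}$ for the matrix units and $r=\dim S$. For $1\le i<n$, let $\fg_i$ be generated by $e_{i,i+1}Q_0$ and $e_{i+1,i}Q_0$. Let $\fg_n$ be generated by $e_{n1}Q_0w$ and $e_{1n}w^{-1}Q_0$. Each $\fg_i$ is isomorphic to $\fsl_2(Q_0)$, a Lie torus of case (F) with $\fg=\fsl_{2r}$.

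The algebra $\wL^0$ is the direct sum of the ideals $e_{ii}[Q_0,Q_0]$ and its centre. The centre has a basis consisting of the elements
\[(e_{ii}-e_{i+1,i+1})t^\nu\in\fg_i,\qquad(e_{nn}-p(\nu)e_{11})t^\nu+\rk_\nu\in\fg_n\qquad(\nu\in\Omega),\]
where $\rk_\nu=0$ for $\nu\notin\Gamma$. So $W$ is isotypic over each $\fg_i\cap\wL^0$, and it is determined by these $n$ types. By case (F) with $\kappa=0$, the $i$-th type is given by a dominant weight of $\fsl_{2r}$ at each point of $\operatorname{Spec}\C[\Omega]$, almost all of them zero. The first and last $r-1$ labels of these weights describe the actions of the two ideals $e_{jj}[Q_0,Q_0]$ contained in $\fg_i$. Hence they agree for cyclically adjacent $i$.

Under $\ev_a$, the algebra $\fg_i$ acts on each of its pairs of adjacent blocks by evaluation at one point. These points run once through the orbit $a|_\Omega\,p^{\Z}$. The labels therefore glue to a finitely supported labelling of one diagram $A_\infty$ for each orbit. Let $V_j$ be the standard modules given by the non-zero labellings, and let $a_j$ represent their orbits. Then $W(\bm a,\bm V)$ has the same $n$ types as $W$.
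\end{proof}

Choose root vectors $e,f$ for $\pm\beta_0$ with $[e,f]=\beta_0^\vee$, and put $h_\nu=[t^\nu e,f]\in\wL^0$ for $\nu\in\Omega$. These elements are central in $\wL^0$, and $t^\gamma h_\nu=h_{\nu+\gamma}$ for $\gamma\in\Gamma_0$. They lie in a copy of $\fsl_2\ot\C[\Omega]$, on which $\ev_a$ is given by evaluation at the points equivalent to $a$. Also $\beta_0^\vee$ is positive on the top of every standard module. Hence on $W(\bm a,\bm V)$
\begin{equation}\label{hnu}
\rho(h_\nu)=\sum_ym_y\,y^\nu .
\end{equation}
This is a finite sum over distinct characters $y$ of $\Omega$ with positive integers $m_y$, and the restrictions $y|_{\Gamma_0}$ are exactly the $a_i|_{\Gamma_0}$.

Now let $V=V_\kappa(T)\in\cat$ have direction $\kappa$, and let $M\subset T$ be as in Lemma \ref{length}. Let $R\subset\End T$ be the commutative graded algebra generated by the $h_\nu$. Lemma \ref{garland} for $t^\nu e$ and $f$ has $H_r=h_{r\nu}$. So $R$ contains an element of degree $m_0\nu$ acting invertibly, for each $\nu\in\Omega$, and $M$ is finitely generated over $R$. Reducing modulo a suitable maximal ideal, we find a finite dimensional irreducible quotient $W$ of the $\fm$-module $M$.

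The irreducible highest weight $E_c$-module with top $W$ is a quotient of $\U(E_c)M$, and it is an $\wL$-module by \eqref{corequot}. Its real root strings are finite, since the weights of $V$ are Weyl invariant and bounded above in height. By Lemma \ref{core}, $W=W(\bm a,\bm V)$, and (c2) holds by \eqref{corequot}. As $M$ is graded, any twist of $W$ by an element of $\T$ is again a quotient of $M$. So we may assume that $a_1=1$.

\begin{lem}
Condition (c1) holds.
\end{lem}
\begin{proof}
The graded-simple module $M$ embeds in $W\ot\C[\Lambda_0]$. So $h_\nu\mapsto\rho(h_\nu)t^\nu$ defines a homomorphism $R\to\C[\Omega]$ whose kernel is the annihilator of $M$. Its image is graded and contains $\C[m_0\Omega]$, so it is the group algebra of a subgroup of finite index. By Lemma \ref{length} (i) the kernel is nilpotent. It is therefore the nilradical of $R$, which is stable under derivations in characteristic $0$.

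Let $d\in D^0$ be homogeneous with $\theta\notin\C\kappa$. By \eqref{dx}, $[d,h_\nu]=\theta(\nu)h_{\nu+\gamma}$. So $d$ induces a derivation of degree $\gamma$ of this group algebra, which must have the form $t^\gamma\partial_\psi$. By \eqref{hnu},
\[\sum_ym_y\big(y^\gamma\theta(\nu)-\psi(\nu)\big)y^\nu=0\qquad(\nu\in\Omega).\]
Distinct characters are linearly independent over polynomial functions. Hence $y^\gamma\theta=\psi$ on $\Omega$ for every $y$. Since $\theta|_\Omega\ne0$, all $y^\gamma$ are equal. Thus $a_i^\gamma=a_1^\gamma=1$.
\end{proof}

By Lemma \ref{length} (i), the space $\Hom_\fm(T,W)$ is finite dimensional and non-zero. Let $U$ be its dual, and let $\pi:T\to W\ot U$ be the canonical map, which is onto. Let $\partial^T_\theta$ act by $\theta(\lambda)$ on the component $T_\lambda$ of degree $\lambda$. For $d\in D^0$ and $x\in\wL^0$ of degree $\nu$, we have $[d-\partial^T_\theta,x]=\theta(\nu)(t^\gamma-1)x$. By (c1) this element kills $W$. So composition with $d-\partial_\theta^T$ preserves $\Hom_\fm(T,W)$. We obtain $\varpi(d)\in\End U$ with
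\[\pi(dv)=\big(\theta(\lambda)+1\ot\varpi(d)\big)\pi(v)\qquad(v\in T_\lambda).\]
Computing $\pi([d,d']v)$ gives \eqref{proj} with $\omega=\rho\circ\tau$. Replace $U$ by an irreducible quotient. By Corollary \ref{jet}, $\varpi=\xi+\lin$ and (c3) holds. The map $v\mapsto\pi(v)\ot t^\lambda$, $v\in T_\lambda$, is then a non-zero $E^0$-homomorphism $T\to F(\bm a,\bm V,U,\xi)$. It is injective because $T$ is irreducible. This proves (ii); condition (c4) follows from (i).

\subsection{Proof of Theorem \ref{thmI} (i)}
Assume (c1)--(c3), and let $\pi:F\to W\ot U$ be the map $t^\lambda\mapsto1$. It is injective on each weight space. Put $m_0=\rho(h_0)>0$.

\begin{lem}\label{ss}
The module $F$ has finite length. If $T$ is an irreducible submodule, then so is every $t^\lambda T$, $\lambda\in\Lambda_0$, and $F=\sum_\lambda t^\lambda T$.
\end{lem}
\begin{proof}
Put $H_r=h_{r\nu}$ in \eqref{G}, where $\nu\in\Omega$. By \eqref{hnu}, the coefficient of $s^{m_0}$ acts on $F$ as a non-zero multiple of $t^{m_0\nu}$. So $F$ has finite length. For $\gamma\in\Gamma_D$, the element $h_\gamma$ acts as $m_0t^\gamma$, so $t^\gamma$ preserves all submodules. Now $t^\lambda$ commutes with $\fm$, and $[d,t^\lambda]=\theta(\lambda)t^{\lambda+\gamma}$, where $\theta(\lambda)=0$ unless $\gamma\in\Gamma_D$. Hence $t^\lambda$ permutes the submodules. Finally $\pi(T)$ is stable under $\fm$ and $\fs$, so it equals $W\ot U$. This gives $F=\sum t^\lambda T$.
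\end{proof}

Fix an irreducible $T\subset F$ and put $V=V_\kappa(T)$. Its central charge is $(\sum\ell_i)\kappa$, and $E_c$ acts non-trivially because $m_0>0$. Let $\mathcal V$ be the irreducible highest weight $E_c$-module with top $W$. It is a subquotient of $\bigotimes V_i$, so its components of each height are finite dimensional.

\begin{lem}
The module $V$ is integrable.
\end{lem}
\begin{proof}
The image under $\ev_a$ of a real root vector of $L$ is a sum of real root vectors of $\fk$. In case (F) it lies in a finite dimensional nilpotent subalgebra spanned by real root vectors. In case (Q) the summands commute, and almost all of them kill a given vector. So real root vectors act locally nilpotently on $\mathcal V$. It follows that the norms of the weights of $\mathcal V$ have an upper bound $b$. For $\kappa=0$ this is clear. For $\kappa\ne0$, use (W2) to move $\eta$ into a bounded set, and note that $c(\lambda)\le0$.

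The space $\U(E_c)T\subset V$ is stable under $D^j$ for $j\ge0$, and these operators do not decrease norms. Let $V'$ be its $E_c$-submodule generated by the weight vectors of norm greater than $b$. Then $V'$ is also stable under these $D^j$. The map $\pi|_T$ extends to an $E_c$-homomorphism $\U(E_c)T\to\mathcal V\ot U$, which kills $V'$. Hence $V'\cap T=0$. By the PBW theorem, $\U(E)V'$ is obtained from $V'$ by applying elements of $D^j$ with $j<0$. So it also meets $T$ trivially, and $V'=0$.

In the same way $V$ is obtained from $\U(E_c)T$ by applying such elements, which decrease norms. So all weights of $V$ have norm at most $b$, and strings along real roots are finite.
\end{proof}

\begin{prop}\label{finite}
The weight spaces of $V$ are finite dimensional if and only if (c4) holds.
\end{prop}
\begin{proof}
By \eqref{action}, for $z\in E^0$ and $v\in T_\lambda$ we have
\begin{equation}\label{zact}
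\pi(zv)=(\theta_z(\lambda)+\varpi_z)\pi(v),
\end{equation}
where $\theta_z\in\Hom(\Lambda,\C)$ and $\varpi_z\in\End(W\ot U)$ are linear in $z$. Let $z=[d,d']$ with $d\in D^j$ and $d'\in D^{-j}$. Then $\theta_z$ and $\varpi_z-B(d,d')$ are given by fixed polynomials in $\gamma,\theta,\gamma',\theta'$. So as bilinear maps in $d,d'$ they have finite rank.

Suppose that the weight spaces are finite dimensional, and fix $j>0$. The support of $T$ is stable under $m_0\Omega$. So for each homogeneous $d'\in D^{-j}$ we can choose a homogeneous $0\ne v\in T$ such that $d'v$ lies in a fixed finite sum of weight spaces. Then the maps $d\mapsto\pi(dd'v)=\pi([d,d']v)$ on $D^j$ lie in a fixed finite dimensional space. By \eqref{zact} the same holds for the maps $d\mapsto B(d,d')\pi(v)$. Since $\pi(v)\neq0$, this gives (c4).

Conversely assume (c4). Let $E_{(j)}$ be the component of $E$ of height $j$. Call a linear functional $\phi$ on $E$, supported in one height, \emph{small} if the form $\phi([x,y])$ has finite rank on $E_{(j)}\times E$ for every $j$. Equivalently, $E_{(j)}\phi$ is finite dimensional for the coadjoint action. For $x\in E_{(i)}$ we have $E_{(j)}x\phi\subset xE_{(j)}\phi+E_{(i+j)}\phi$, so $x\phi$ is small if $\phi$ is. Hence for fixed heights $\phi([x,y])$ is a finite sum of products $\phi'(x)\phi''(y)$ with $\phi',\phi''$ small. By induction, the value of $\phi$ on an iterated commutator of $y_1,\dots,y_r$, of fixed heights, is a finite sum of products $\phi_1(y_1)\cdots\phi_r(y_r)$.

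We claim that the coordinates of $z\mapsto(\theta_z,\varpi_z)$ are small. On $E^0\times E^0$ the finite rank condition follows from \eqref{zact}. For non-zero opposite heights there are four kinds of pairs.
\begin{itemize}
\item Let $x,y\in E_c$, with $x$ of positive height. Then $\rho([x,y])$ is the operator $xy$ on $W\subset\mathcal V$, which factors through a finite dimensional component of $\mathcal V$.
\item For two elements of $D$, use (c4) and the first paragraph.
\item A pair $d\in D$, $x\ot t^\lambda\in L$ occurs only in case (F). Then $\rho([d,x\ot t^\lambda])=\theta(\lambda)\sum_ia_i^\gamma a_i^\lambda\rho_i(x)$, where $\rho_i$ is the action on $W_i$.
\item By \eqref{dK}, $\rho([d,K(\lambda,\nu)])=(\theta(\nu)\kappa(\lambda)+\theta(\lambda)\kappa(\gamma))\sum_i\ell_ia_i^\gamma a_i^\nu$.
\end{itemize}
All these pairings have finite rank, which proves the claim.

Let $y_1,\dots,y_r$ be root vectors of fixed heights with sum $0$, and let $v\in T_\lambda$. Move factors of positive height to the right and factors of negative height to the left. This writes $y_1\cdots y_rv$ as a sum of terms $z_1\cdots z_pv$, where the $z_i\in E^0$ are iterated commutators, by a formula depending only on the heights. By \eqref{zact} and the claim, $\pi(y_1\cdots y_rv)$ is a combination of a fixed finite set of products $\phi_1(y_1)\cdots\phi_r(y_r)$, with coefficients depending on $v$. Polynomial factors in the degrees of the $y_i$ are absorbed in the $\phi_i$.

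A weight vector $u\in V$ of height $-j<0$ is a sum of vectors $y'_1\cdots y'_sv$ with $y'_i\in E^-$ and $v\in T$. As $V$ is irreducible, $u$ is determined within its weight space by the functions $(y_1,\dots,y_r)\mapsto\pi(y_1\cdots y_ru)$, where the $y_i\in E^+$ have total height $j$. Only finitely many sequences of heights occur. So these functions lie in a finite dimensional space independent of $u$.
\end{proof}

This completes the proof of Theorem \ref{thmI}.

\section{Proof of Theorem \ref{thmII}}

We are in case (Q). The first assertion is short. Since $[Q,Q]$ generates the algebra $Q$, each $M$ of Subsection 3.2 is graded-simple over $\fm$, with one dimensional components. The graded $\fm$-submodules of $M\ot U$ are therefore the spaces $M\ot U'$, and $M\ot U$ is irreducible over $E^0$. The module $V_0(M\ot U)$ is a subquotient of $\mathcal M\ot U$, which has finite dimensional weight spaces and finitely many $\fh$-weights. So it lies in $\cat$.

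For the converse, let $V=V_\kappa(T)\in\cat$ have non-regular direction $\kappa$, and let $M\subset T$ be a graded-simple $\fm$-submodule.

\subsection{A bound for the highest weight}
Call $\nu\in\Lambda_0$, and the monomials of degree $\nu$, \emph{generic} if the character $q(\nu,\cdot)$ of $\Lambda_0$ has infinite order. The non-generic elements form a subgroup of infinite index. We use freely that a coset of a finite index subgroup is not covered by finitely many cosets of subgroups of infinite index. For a generic monomial $u$ put
\[P_i(u;s)=\exp\Big(\sum_{r\ge1}(-1)^{r-1}(e_{ii}u^r)s^r/r\Big)\in(\End M)[[s]].\]

\begin{lem}\label{poly}
We have $\kappa=0$. For $i<j$, the series $P_i(u;s)$ and $P_j(u;s)^{-1}$ are polynomials with invertible leading coefficients, and their degrees add up to $\mu(e_{ii}-e_{jj})$.
\end{lem}
\begin{proof}
For $e=e_{ij}a$ and $f=e_{ji}b$, the elements in Lemma \ref{garland} are
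\begin{equation}\label{Hr}
H_r\equiv e_{ii}(ab)^r-e_{jj}(ba)^r\pmod C.
\end{equation}
Fix $\lambda$ with $\kappa(\lambda)\ge0$, let $\beta$ be the root of $e_{ij}t^\lambda$, and put $m=\mu(\beta^\vee)$. Let $a$ be a monomial with degree in $\lambda+\Lambda_0$, and let $b=a^{-1}u$. Then $ba=\zeta u$, and $\zeta$ takes infinitely many values as $a$ varies. There is no central term in \eqref{Hr}, because the degree of $u^r$ is not in $\Gamma$. So $P_i(u;s)P_j(u;\zeta s)^{-1}$ is a polynomial of degree $m$ with invertible leading coefficient.

Write $P_i(u;s)=\sum X_ks^k$ and $P_j(u;s)^{-1}=\sum Y_ls^l$. Varying $\zeta$ gives $X_kY_l=0$ for $k+l>m$. In particular both series are polynomials. Let $k,l$ be their degrees. Modulo $C'$, the algebra $\fm$ is the direct sum of the ideals $e_{rr}[Q_0,Q_0]$ and its centre. Hence $\U(e_{jj}[Q_0,Q_0])Y_lM$ is a non-zero graded submodule, and it equals $M$. Since $X_k\ne0$ commutes with $e_{jj}[Q_0,Q_0]$, we get $X_kY_l\ne0$. So $k+l=m$, and $X_k,Y_l$ are invertible. Finally $k+l$ does not depend on $\lambda$, while $m=\mu(e_{ii}-e_{jj})+c(\lambda)$. Hence $c=0$.
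\end{proof}

Thus $\Lambda_0=\Lambda$, and $C$ kills $T$ by Lemma \ref{length}. For $1<i<n$ the lemma applies to both $P_i$ and $P_i^{-1}$, so $P_i=1$. For $x\in[Q,Q]$, let $\varphi(x)$ and $\psi(x)$ be the actions on $M$ of $e_{11}x$ and $-e_{nn}x$.

\begin{lem}\label{degone}
The polynomials $P_1(u;s)$ and $P_n(u;s)^{-1}$ have degree at most $1$.
\end{lem}
\begin{proof}
We treat $P(s)=P_1(u;s)=\sum_{j\le k}X_js^j$. The other case is the same, with $Q^{\mathrm{op}}$ and $\psi$ in place of $Q$ and $\varphi$. Suppose that the degree $k$ is at least $2$, and let $\nu$ be the degree of $u$.

Consider the $\fm$-module $\widehat M=\prod_\lambda M_\lambda$. If $v\in\widehat M$ is a common eigenvector of the $\varphi(u^r)$, $r\ge1$, then $P(s)v=\prod_{i=1}^k(1+z_is)v$ with $z_i\in\C^\times$, and $\varphi(u^r)v=(\sum z_i^r)v$. Call the multiset $\{z_1,\dots,z_k\}$ a \emph{spectrum}. Spectra exist: if $M_\lambda\ne0$, the vectors of $\prod_rM_{\lambda+r\nu}$ fixed by $X_k$ form a non-zero finite dimensional space stable under the $\varphi(u^r)$.

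We first show that there are finitely many spectra up to scaling. For a monomial $a$ put $n(a)=\exp(e_{1n}a)\exp(-e_{n1}a^{-1})\exp(e_{1n}a)$, acting on $\U(E_c)M$. The operator $n(t^\lambda)n(1)^{-1}$ preserves $M$ and has degree $m_0\lambda$ there. It acts on $L$ as conjugation by $\mathrm{diag}(t^\lambda,1,\dots,1,(t^\lambda)^{-1})$. So it conjugates $X_j$ to $q(\lambda,\nu)^jX_j$, and it commutes with the degree zero operator $X_j^kX_k^{-j}$. Since $\Lambda/m_0\Lambda$ is finite, the latter satisfies a non-zero polynomial equation on $M$, hence on $\widehat M$. This proves the finiteness.

Next choose a monomial $w$ with $uw=\zeta wu$, where $\zeta$ is not a root of unity. For $f\in\C[u^{\pm1}]$ put $x(f)=\varphi(wf)$ and $y(f)=\varphi(fw^{-1})$. Then
\begin{equation}\label{xy}
[\varphi(u^r),x(f)]=(\zeta^r-1)x(u^rf),\qquad[\varphi(u^r),y(f)]=(1-\zeta^r)y(u^rf).
\end{equation}
For an eigenvector $v$ as above, this gives
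\[P(s)x(f)v=\prod_i(1+z_is)\cdot x\Big(f\,\frac{1+s\zeta u}{1+su}\Big)v .\]
The coefficient of $s^{k+1}$ vanishes. Hence $x(f)v=0$ whenever $\prod(u-z_i)$ divides $f$. In the same way $y(f)v=0$ whenever $\prod(u-z_i/\zeta)$ divides $f$.

Suppose that $\zeta z_1$ is not among the $z_i$. Choose a polynomial $f$ with $f(z_1)=1$ that vanishes to order $k$ at all $z_i\ne z_1$ and at all $z_i/\zeta$. Then $y(f)v=0$, and
\[y(f)x(f)v=\varphi\big(f(u)^2-f(u/\zeta)^2\big)v=\sum_i\big(f(z_i)^2-f(z_i/\zeta)^2\big)v\ne0 .\]
So there is a largest $j\ge0$ with $x((u-z_1)^jf)v\ne0$. By \eqref{xy}, this vector is an eigenvector with spectrum $\{\zeta z_1,z_2,\dots,z_k\}$.

Number a spectrum so that no $\zeta^jz_1$ with $j\ge1$ is among the $z_i$. Then $\{\zeta^jz_1,z_2,\dots,z_k\}$ is a spectrum for every $j\in\N$. As $k\ge2$, these give infinitely many spectra up to scaling, a contradiction.
\end{proof}

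\subsection{The action of the core}
If $q(\nu,\nu')\ne1$, then $[t^\nu,t^{\nu'-\nu}]$ is a non-zero multiple of $t^{\nu'}$. Using this twice shows that any generic monomial generates $[Q,Q]$ as an ideal of the Lie algebra $[Q,Q]$. Hence $e_{ii}[Q,Q]$ kills $M$ for $1<i<n$. Moreover either $\varphi=0$, or $\varphi(u)$ is invertible for all generic $u$. Put $k=0$ or $k=1$ accordingly, and define $l$ from $\psi$ in the same way. Then $k+l=m_0\ge1$.

\begin{lem}\label{assoc}
Up to a shift of degrees, $M$ is one of the three $\fm$-modules of Subsection 3.2, where in (3) we allow any $a\in\T$ for the moment.
\end{lem}
\begin{proof}
Suppose that $k=1$. We claim that
\begin{equation}\label{mult}
\varphi(x_1)\varphi(x_2)=\varphi(x_1x_2)
\end{equation}
for monomials $x_1,x_2$ such that $x_1$, $x_2$ and $x_1x_2$ are not central. Since $\varphi$ is a Lie homomorphism, it suffices to prove the vanishing of
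\[J=\varphi(x_1)\varphi(x_2)+\varphi(x_2)\varphi(x_1)-\varphi(x_1x_2+x_2x_1).\]
We use Lemma \ref{garland} and \eqref{Hr} with $(i,j)=(1,n)$. If $l=0$, take $a=1$ and $b=s_1x_1+s_2x_2$. The coefficient of $s^2s_1s_2$ in \eqref{G} is $J/2$, so $J=0$.

If $l=1$, choose a generic monomial $x_3$, and let $\nu_i$ be the degree of $x_i$. We can arrange that no non-empty subsum of $\nu_1,\nu_2,\nu_3$ lies in $\Gamma$, and that no other subsum is congruent to $\nu_3$ modulo $\Gamma$. Take $a=t^\lambda$ and $b=a^{-1}(s_1x_1+s_2x_2+s_3x_3)$. The coefficient of $s^3s_1s_2s_3$ in \eqref{G} vanishes. It is a sum over the subsets $I$ of the indices that occur inside $\psi$, and the term for $I$ depends on $\lambda$ through the character $q(\sum_{i\in I}\nu_i,\lambda)$. By linear independence of characters, the term for $I=\{3\}$ vanishes. This says that $J\psi(x_3)=0$, so again $J=0$.

For any monomial $x$, define $\varphi(x)=\varphi(xy)\varphi(y)^{-1}$, where $y$ and $xy$ are generic monomials. By \eqref{mult}, two choices $y,y'$ give the same result if $y^{-1}y'$ is not central. Comparing with a third choice shows that the result never depends on $y$. This extends $\varphi$ to a graded algebra homomorphism $Q\to\End M$. Likewise, if $l=1$, then $\psi$ extends to a homomorphism from $Q^{\mathrm{op}}$. The two commute. If $k=0$ or $l=0$, extend the corresponding map by zero.

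It remains to find the action of $(e_{ii}-e_{jj})z$ for $i<j$ and a central monomial $z$. Write it as $\delta_{i1}\varphi(z)+\delta_{jn}\psi(z)+\epsilon(z)$, where $\epsilon(z)$ commutes with $\fm$. Take $a=1$ and $b=z+s_1y$ with $y$ generic, and put $k'=\delta_{i1}k$ and $l'=\delta_{jn}l$. Then \eqref{G} becomes
\[\exp\Big(\sum_{r\ge1}(-1)^{r-1}\epsilon(z^r)s^r/r\Big)\,(1+s\varphi(b))^{k'}(1+s\psi(b))^{l'} .\]
This has degree at most $k'+l'$ in $s$. Its coefficient of $s_1^{k'+l'}$ shows that the exponential equals $1$. So $\epsilon=0$.

Thus $\fm$ acts through $Q$, $Q^{\mathrm{op}}$ or $Q\ot Q^{\mathrm{op}}$, and $M$ is graded-simple over that algebra. In the first two cases $M$ is a shift of $Q$. In the third, the degree zero part of $Q\ot Q^{\mathrm{op}}$ is spanned by the commuting elements $t^\lambda\ot(t^\lambda)^{-1}$. So the components of $M$ are one dimensional, and $M$ is the bimodule $Q$ with its right action twisted by some $a\in\T$.
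\end{proof}

\subsection{The action of the derivations}
By Lemma \ref{length} (i), all composition factors of $T$ are isomorphic to $M$, because multiplication by $t^\gamma$ identifies $M$ with its shift by $\gamma\in\Gamma$.

We first show that in case (3) the point $a$ is trivial on $\Gamma_D$. Let $0\ne d\in D_\gamma$, and choose a generic $u=t^\nu$ with $\theta(\nu)\ne0$. On $T$ consider the commuting invertible operators
\[g=(e_{11}u)(e_{nn}u)^{-1},\quad z=(e_{11}t^\gamma u)(e_{11}u)^{-1},\quad z'=(e_{nn}t^\gamma u)(e_{nn}u)^{-1}.\]
We have $[d,g]=\theta(\nu)(z-z')g$, so
\[\theta(\nu)(1-z^{-1}z')=z^{-1}d-g(z^{-1}d)g^{-1}.\]
The operators $g$ and $z^{-1}d$ have degree zero. So the right side has trace zero on each weight space. The only eigenvalue of $z^{-1}z'$ is $a^\gamma$, and hence $a^\gamma=1$.

So in all three cases, $t^\gamma x$ acts on $M$ as $x$ followed by multiplication by $t^\gamma$, for $x\in\wL^0$ and $\gamma\in\Gamma_D$. Let $U$ be the space of $\fm$-homomorphisms $M\to T$ of degree zero. It is non-zero and finite dimensional, and the natural map $M\ot U\to T$ is injective. For $f\in U$ and $d\in D_\gamma$, equation \eqref{dx} shows that
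\[\varpi(d)f=d\circ f\circ t^{-\gamma}-f\circ\partial_\theta\]
lies in $U$. Thus $d.f(v)=f(t^\gamma\partial_\theta v)+(\varpi(d)f)(t^\gamma v)$. Therefore $M\ot U$ is stable under $D$ and equals $T$, and $U$ is irreducible under $\varpi(D)$. Since $C$ kills $T$, the map $\varpi$ satisfies \eqref{proj} with $\omega=0$. By Corollary \ref{jet}, the action of $D$ is \eqref{actionII}. This completes the proof of Theorem \ref{thmII}.

\end{document}
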